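\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\nz}{\nabla_0}
\newcommand{\dv}{\operatorname{div}_0}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\loc}{{\rm loc}}

\title[Finite differences and the parabolic $p$-Laplacian]{A finite difference proof of Lipschitz regularity for the parabolic $p$-Laplacian in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Capogna, Citti and Zhong: for $2\le p\le 4$, weak solutions of equations modeled on
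$$\p_t u=\sum_{i=1}^{2n}X_i(|\nz u|^{p-2}X_iu)$$
in the Heisenberg group have locally bounded horizontal gradient, and their vertical and time derivatives are in $L^q_\loc$ for all finite $q$. The equation is neither regularized nor differentiated. The estimates come from one energy inequality for the difference between a weak solution and a translate of it.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a new and simpler proof of the Lipschitz estimate of Capogna, Citti and Zhong \cite{CCZ} for the degenerate parabolic equation
\begin{equation}\label{eq}
\p_tu=\dv A(x,\nz u):=\sum_{i=1}^{2n}X_iA_i(x,\nz u)\qquad\text{in }Q=\Omega\times(0,T).
\end{equation}
Here $\Omega$ is an open subset of the Heisenberg group $\Hn$, and the model case is $A(x,\xi)=|\xi|^{p-2}\xi$.

We write points of $\Hn=\R^{2n+1}$ as $x=(x',x_{2n+1})$. The group law is
$$x\cdot y=\big(x'+y',\,x_{2n+1}+y_{2n+1}+\tfrac12\omega(x',y')\big),\qquad \omega(x',y')=\sum_{i=1}^n(x_iy_{n+i}-x_{n+i}y_i).$$
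The vector fields
$$X_i=\p_i-\frac{x_{n+i}}2Z,\qquad X_{n+i}=\p_{n+i}+\frac{x_i}2Z,\qquad Z=\p_{2n+1}\qquad(1\le i\le n)$$
are left invariant, and $[X_i,X_{n+i}]=Z$. We let $\nz=(X_1,\dots,X_{2n})$ be the horizontal gradient, $D=(\nz,Z)$ the full gradient, and $N=2n+2$. The gauge balls and the cylinders are
$$B_r=\{|x'|^4+16x_{2n+1}^2<r^4\},\qquad Q_{\mu,r}=Q_{\mu,r}(x_0,t_0)=(x_0\cdot B_r)\times(t_0-\mu r^2,t_0).$$

\medskip
\noindent{\bf Structural assumptions.} The map $A:\Omega\times\R^{2n}\to\R^{2n}$ is differentiable in $\xi$ and locally Lipschitz in $x$. For some $0<\lambda\le\Lambda$, a.e.\ $x\in\Omega$ and all $\xi,\chi\in\R^{2n}$,
\begin{equation}\label{structure}
\begin{cases}
\p_\xi A(x,\xi)\chi\cdot\chi\ge\lambda|\xi|^{p-2}|\chi|^2,\qquad |\p_\xi A(x,\xi)|\le\Lambda|\xi|^{p-2},\\
|A(x,\xi)|+|\p_xA(x,\xi)|\le\Lambda|\xi|^{p-1}.
\end{cases}
\end{equation}
The space $W^{1,p}_\loc(\Omega)$ consists of the functions $f$ with $f,\nz f\in L^p_\loc(\Omega)$. A weak solution is a function $u\in L^p((0,T),W^{1,p}_\loc(\Omega))$ that satisfies \eqref{eq} in the sense of distributions. Suprema of functions are essential suprema.

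\begin{thrm}[\cite{CCZ}]\label{main}
Assume \eqref{structure} with $2\le p\le4$, and let $u$ be a weak solution of \eqref{eq}. Then $\nz u\in L^\infty_\loc(Q)$, and $Zu,\p_tu\in L^q_\loc(Q)$ for all $1\le q<\infty$. If $p>2$ and $Q_{\mu,2r}\subset Q$, then
\begin{equation}\label{estimate}
\sup_{Q_{\mu,r}}|\nz u|\le C\mu^{\frac12}\max\Big\{\Big(\frac1{\mu r^{N+2}}\iint_{Q_{\mu,2r}}|\nz u|^p\Big)^{\frac12},\ \mu^{\frac p{2(2-p)}}\Big\}.
\end{equation}
Here $C=C(n,p,\lambda,\Lambda,L)$, where $L$ is the least constant such that
$$r\sum_{j=1}^{2n}|X_jA(x,\xi)|+r^2|ZA(x,\xi)|\le L|\xi|^{p-1}\qquad\text{for a.e. }x\in x_0\cdot B_{2r}\text{ and all }\xi.$$
In particular $C=C(n,p,\lambda,\Lambda)$ when $A=A(\xi)$. For $p=2$ the second entry of the maximum is undefined; \eqref{estimate} then holds without it, with $C$ depending also on $\mu$ if $\mu<1$.
\end{thrm}

\begin{rmrk}
We have made some conventions of \cite{CCZ} explicit. The upper bound on $\p_\xi A$ is displayed there for the quadratic form, but it is used for the matrix (see the proof of the Caccioppoli inequality for $Zu$ in \cite{CCG}), and we state it in that way. Next, \eqref{structure} gives $L\le C(n)\Lambda r(1+r+|x_0|)$. The dependence on $|x_0|$ is not displayed in \cite{CCZ}, but it enters there too when $A$ is differentiated along $X_j$. Finally, our cylinders have the height $\mu r^2$ used in the proofs of \cite[Section 5]{CCZ}, and we omit a parameter $\delta$ that only enlarges the right hand side of \eqref{estimate}.
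\end{rmrk}

In Euclidean space the gradient bound is classical \cite{DF,DB}. For stationary equations in $\Hn$, Capogna \cite{Ca} treated $p=2$ by fractional difference quotients, and Domokos \cite{Dom} iterated such quotients to obtain $Zu\in L^p_\loc$ for $1<p<4$. Lipschitz estimates followed in \cite{MM,MZZ}, and for all $1<p<\infty$ in the work of Zhong \cite{Zh}. Non-degenerate parabolic equations were studied by Capogna, Citti and Garofalo \cite{CCG}. See \cite{survey} for a survey.

The only earlier proof of Theorem \ref{main} that we know is the one in \cite{CCZ}, which Circelli \cite{Ci} has adapted to an orthotropic equation. It regularizes the equation twice. The approximating solutions are smooth by the main theorem of \cite{CCG}, and they converge by the comparison principle and the H\"older estimates of \cite{ACCN}. The equation is then differentiated along $X_l$, $Z$ and $\p_t$. This leads to three Caccioppoli inequalities, and the one for $X_lu$ requires a long estimate of commutator terms.

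None of these steps is needed here. We work with $u$ itself, and the only inequalities that we quote are the Euclidean Sobolev inequality and the Poincar\'e inequality in $\Hn$. We start from the standard energy inequality for $u_h-u$, where $u_h$ is a left translate or a time translate of $u$. It has no commutator terms. We use it in two ways.
\begin{enumerate}
\item We differentiate $\|u_h-u\|_{L^q}^q$ \emph{with respect to the increment} $h$. This bounds $Zu$ in $L^q$ in one step, including at $p=4$. The same lemma bounds $\p_tu$.
\item We \emph{average over the direction of translation}, keeping at each point only the directions close to $X_l$. This gives the Caccioppoli inequality required by Moser's iteration.
\end{enumerate}

We have not seen these two devices applied to this problem, but several ingredients are borrowed. The integration by parts of $Z=[X_1,X_{n+1}]$ and the H\"older exponents in Lemma \ref{vertical} are those of \cite[Section 4]{CCZ}, where the idea is attributed to \cite{CLM}. The iteration in Section \ref{moser} is the usual one, as in \cite{DB} and \cite[Section 5]{CCZ}. The use of right invariant derivatives in gradient estimates is well known; see for instance \cite{CCM}. The averaging is related to Kruzhkov's doubling of variables \cite{Kr}, and to the combination $|\nz u|^2+\e^2|Zu|^2$ used by Baudoin and Garofalo \cite{BG}.

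The paper is organized as follows. In Section \ref{prelim} we rescale the problem and fix the notation for translations. Section \ref{energy-sec} contains the energy inequality. In Section \ref{cacc-sec} we derive from it the estimate for $Zu$ and the main Caccioppoli inequality. The gradient bound is proved in Section \ref{moser}, and the integrability of $Zu$ and $\p_tu$ in Section \ref{higher}.

\section{Rescaling and translating weak solutions}\label{prelim}

Put $Q_s=B_s\times(-s^2,0)$ and $\delta_rx=(rx',r^2x_{2n+1})$. Given $Q_{\mu,2r}\subset Q$ and $k>0$, set
\begin{equation}\label{scaling}
\hat u(x,t)=\frac{u(x_0\cdot\delta_rx,\,t_0+\mu r^2t)}{kr},\qquad \hat A(x,\xi)=\frac\mu k\,A(x_0\cdot\delta_rx,\,k\xi).
\end{equation}
Then $\p_t\hat u=\dv\hat A(x,\nz\hat u)$ in $Q_2$, and $\lambda,\Lambda,L$ are multiplied by $\mu k^{p-2}$. Since \eqref{estimate} is trivial when its right hand side is infinite, we drop the hats and \emph{assume until the end of the proof of Theorem \ref{sup} that $u$ is a weak solution in $Q_2$ with $\nz u\in L^p(Q_2)$}. Constants $c,C>0$ depend only on $n,p,\lambda,\Lambda,L$.

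Integrating the bounds on the derivatives of $A$ along segments, we find for $x,\bar x$ in the convex set $B_2$ that
\begin{equation}\label{mono}
\begin{aligned}
(A(x,\xi)-A(x,\bar\xi))\cdot(\xi-\bar\xi)&\ge c(|\xi|+|\bar\xi|)^{p-2}|\xi-\bar\xi|^2,\\
|A(x,\xi)-A(x,\bar\xi)|&\le C(|\xi|+|\bar\xi|)^{p-2}|\xi-\bar\xi|,\\
|A(x,\xi)-A(\bar x,\xi)|&\le C|x-\bar x|\,|\xi|^{p-1}.
\end{aligned}
\end{equation}
Our goal is to bound the function
$$G=\max\{1,|X_1u|,\dots,|X_{2n}u|\}.$$
A \emph{cut-off function in $Q_R$} is a Lipschitz function with values in $[0,1]$ whose support is a compact subset of $B_R\times(-R^2,0]$. For $1\le s<R\le2$ there is one, $\eta$, with $\eta=1$ on $Q_s$ and $|D\eta|+|\p_t\eta|\le C/(R-s)$. We call it a \emph{standard cut-off for $(Q_s,Q_R)$}.

For $y\in\R^{2n+1}$, the left translations $x\mapsto(hy)\cdot x$, $h\in\R$, form the flow of the right invariant vector field
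\begin{equation}\label{Y}
Y_y=\sum_{j=1}^{2n}y_jX_j+\big(y_{2n+1}+\omega(y',x')\big)Z.
\end{equation}
In particular $Z=Y_{e_{2n+1}}$. From now on $Y$ stands either for $Y_y$ with $|y|\le6$ or for $-\p_t$. For small $h\ge 0$, we write $f_h$ for the composition of $f$ with the flow of $Y$:
$$f_h(x,t)=f((hy)\cdot x,t)\qquad\text{or}\qquad f_h(x,t)=f(x,t-h).$$
The map $f\mapsto f_h$ preserves integrals and commutes with $\nz$ and $\p_t$.

We also need the following qualitative fact.

\begin{lemma}\label{Lq}
If $p\le q<\infty$ and $G\in L^q(Q_R)$, then $u\in L^q(B_s\times(-R^2,0))$ for $s<R$.
\end{lemma}

\begin{proof}
Let $B\Subset B_R$ be a Carnot--Carath\'eodory ball, and let $\phi\in C_0^\infty(B)$ have integral $1$. By \eqref{eq}, the function $t\mapsto\int u\phi\,dx$ has an integrable derivative on $(-R^2,0)$, so it is bounded. Now apply on each time slice the Poincar\'e inequality \cite{Je}, in the form
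$\|f-\int f\phi\|_{L^q(B)}\le C(B,\phi,q)\|\nz f\|_{L^q(B)}$, and cover $\overline{B_s}$ by finitely many such balls.
\end{proof}

\section{An energy estimate for differences}\label{energy-sec}

We write
$$w=u_h-u,\qquad S=|\nz u|+|\nz u_h|.$$

\begin{lemma}\label{energy}
Let $m\ge2$ and let $\zeta$ be a cut-off function in $Q_2$. For small $h>0$,
\begin{equation}\label{en}
\begin{aligned}
&\sup_t\int|w|^m\zeta^2+\iint S^{p-2}|w|^{m-2}|\nz w|^2\zeta^2\\
&\qquad\le Cm^2\iint\big(S^{p-2}|\nz\zeta|^2+\zeta|\p_t\zeta|\big)|w|^m+Cm^2h^2\iint S^p|w|^{m-2}\zeta^2.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Near $\spt\zeta$ we have $\p_tw=\dv\mathcal A$, where $\mathcal A=(A(\cdot,\nz u))_h-A(\cdot,\nz u)$. The flow moves points of $B_2$ by at most $Ch$. Hence \eqref{mono} and Young's inequality give
\begin{align*}
\mathcal A\cdot\nz w&\ge cS^{p-2}|\nz w|^2-Ch^2S^p,\\
2|w|\,\zeta\,|\mathcal A|\,|\nz\zeta|&\le\tfrac c2S^{p-2}|\nz w|^2\zeta^2+CS^{p-2}w^2|\nz\zeta|^2+h^2S^p\zeta^2.
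\end{align*}
For $j>0$ let $f(a)=\min\{|a|,j\}^{m-2}a$ and $\Psi(a)=\int_0^af$. As $f$ is Lipschitz, the usual Steklov averaging allows the test function $f(w)\zeta^2$. For a.e.\ $t_1$ we obtain
$$\int\Psi(w)\zeta^2\Big|_{t=t_1}+\iint_{t<t_1}f'(w)\,\mathcal A\cdot\nz w\,\zeta^2=2\iint_{t<t_1}\big(\Psi(w)\zeta\p_t\zeta-f(w)\zeta\,\mathcal A\cdot\nz\zeta\big).$$
With $W=\min\{|w|,j\}$ we have $|f(w)|=W^{m-2}|w|$, $W^{m-2}\le f'(w)\le mW^{m-2}$ and $0\le\Psi(w)\le|w|^m/m$. Insert the two pointwise inequalities and absorb the finite term $\frac c2\iint_{t<t_1}S^{p-2}W^{m-2}|\nz w|^2\zeta^2$. Then multiply by $m$ and let $j\to\infty$, using monotone convergence.
\end{proof}

\section{The main Caccioppoli inequality}\label{cacc-sec}

We first estimate $Zu$. The proof uses only that $Zu$ is a horizontal divergence, so we state the lemma in a form that also covers $\p_tu$.

\begin{lemma}\label{vertical}
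Let $1\le s<R\le2$, $p\le q<\infty$ and $E=\|G\|_{L^q(Q_R)}<\infty$. Let $Y=Z$ or $Y=-\p_t$. Suppose that $Yu=\dv F$ in the sense of distributions in $Q_R$, where $|F|\le b|\nz u|$ and $b\ge1$. Then
$$\|Yu\|_{L^q(Q_s)}\le\frac{Cb\,q^4}{R-s}\,E.$$
For $Y=Z$ the hypothesis always holds with $b=1$, since $Zu=X_1(X_{n+1}u)-X_{n+1}(X_1u)$.
\end{lemma}

\begin{proof}
Let $\eta$ be a standard cut-off for $(Q_s,Q_R)$, and let $K=C/(R-s)\ge1$ bound its derivatives. By Lemma \ref{Lq}, the function $\Phi(h)=\|\eta(u_h-u)\|_{L^q}$ is bounded for small $h$. Since $\p_hu_h=\dv F_h$, we have
\begin{equation}\label{identity}
\Phi(h)^q=-q\int_0^h\iint F_\tau\cdot\nz\big(|w|^{q-2}w\,\eta^q\big)\,d\tau,\qquad\text{where now }w=u_\tau-u.
\end{equation}
Indeed, if $Yu\in L^q$ this is the chain rule in $h$ followed by an integration by parts. In general, apply that case to the averages $\frac1\sigma\int_0^\sigma u_\tau\,d\tau$ and $\frac1\sigma\int_0^\sigma F_\tau\,d\tau$, and let $\sigma\to0$. By H\"older's inequality, both sides of \eqref{identity} are continuous under $L^q$ convergence of $u$, $\nz u$ and $F$.

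Fix $\tau$, and write $\Phi=\Phi(\tau)$ and $S=|\nz u|+|\nz u_\tau|$. Then $|F_\tau|\le bS$ and $\|1+S\|_{L^q(\spt\eta)}\le CE$. Apply Lemma \ref{energy} with $m=q-p+2$ and $\zeta=\eta^{(m+2)/2}$, and then H\"older's inequality:
\begin{align*}
M:=\iint S^{p-2}|w|^{m-2}|\nz w|^2\eta^{m+2}
&\le Cq^4K^2\iint_{\spt\eta}\big((1+S)^{p-2}|\eta w|^m+\tau^2S^p|\eta w|^{m-2}\big)\\
&\le Cq^4K^2E^{p-2}\Phi^{m-2}(\Phi+\tau E)^2.
\end{align*}
Because $p\le4$, the Cauchy--Schwarz and H\"older inequalities give
\begin{equation}\label{p4}
\begin{aligned}
\iint S|w|^{q-2}|\nz w|\eta^q&\le M^{\frac12}\Big(\iint_{\spt\eta} S^{4-p}|\eta w|^{q+p-4}\Big)^{\frac12}\\
&\le CM^{\frac12}E^{\frac{4-p}2}\Phi^{\frac{q+p-4}2}\le Cq^2KE\,\Phi^{q-2}(\Phi+\tau E).
\end{aligned}
\end{equation}
Also $\iint S|\eta w|^{q-1}|\nz\eta|\le CKE\,\Phi^{q-1}$. Thus \eqref{identity} implies
$$\Phi(h)^q\le aE\int_0^h\Phi(\tau)^{q-2}\big(\Phi(\tau)+\tau E\big)\,d\tau,\qquad a=Cbq^4K\ge1.$$
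Therefore $\bar\Phi=\sup_{[0,h]}\Phi$ satisfies $\bar\Phi^2\le ahE(\bar\Phi+hE)$, whence $\bar\Phi\le2ahE$. So the difference quotients $(u_h-u)/h$ are bounded by $2aE$ in $L^q(Q_s)$, and the lemma follows.
\end{proof}

Once $Zu$ is available, we can let $h\to0$ in Lemma \ref{energy}. We set $v=G^{p/2}$.

\begin{lemma}\label{limit}
Let $m\ge2$, $q=m+p-2$ and $Du\in L^q(Q_R)$, with $R\le 2$. For every cut-off function $\zeta$ in $Q_R$ we have $Dv\in L^2(\spt\zeta)$, and for $Y=Y_y$ with $|y|\le6$,
\begin{equation}\label{lim}
\begin{aligned}
&\sup_t\int|Yu|^m\zeta^2+\iint|Yu|^{m-2}|Yv|^2\zeta^2\\
&\qquad\le Cm^2\iint\big(|\nz\zeta|^2+\zeta|\p_t\zeta|+\zeta^2\big)\max\{G,|Yu|\}^q.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The mean value theorem gives $|v_h-v|^2\le CS^{p-2}|\nz w|^2$. Insert this in \eqref{en} and divide by $h^m$. As $h\to0$ we have $w/h\to Yu$ and $S\to2|\nz u|$ in $L^q(\spt\zeta)$. So the right hand side converges, and its limit is bounded by the right hand side of \eqref{lim}.

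Taking first $m=2$, we see that $(v_h-v)/h$ is bounded in $L^2$ on the support of any cut-off function. Hence on such sets $Yv\in L^2$ and $(v_h-v)/h\to Yv$ in $L^2$. The choices $y=e_1,\dots,e_{2n+1}$ in \eqref{Y} show that $Dv\in L^2$ there. For any $m$, \eqref{lim} now follows from Fatou's lemma along a sequence $h\to0$ for which $w/h$ and $(v_h-v)/h$ converge a.e.
\end{proof}

We would like to have \eqref{lim} with $X_l$ in place of $Y$. No right invariant field equals $X_l$ on an open set, but at each point some of them are within $\e$ of $X_l$. We select those by letting $\zeta$ depend on $y$. This costs a power of $\e^{-1}$, which is harmless in Moser's iteration.

\begin{prop}\label{cacc}
Let $m\ge2$, $q=m+p-2$, $1\le s<R\le2$ and $G\in L^q(Q_R)$. Let $s'=(s+R)/2$ and let $\eta$ be a standard cut-off for $(Q_s,Q_{s'})$. Then
$$\sup_t\int G^m\eta^2+\iint\big|D(G^{q/2}\eta)\big|^2\le\frac{Cq^{24}}{(R-s)^4}\iint_{Q_R}G^q.$$
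\end{prop}

\begin{proof}
Put $E=\|G\|_{L^q(Q_R)}$, $\e=(R-s)q^{-5}$ and $H=G+\e|Du|$. Lemma \ref{vertical} gives $\e\|Du\|_{L^q(Q_{s'})}\le CE/q$. By Minkowski's inequality,
\begin{equation}\label{H}
\iint_{Q_{s'}}H^q\le\Big(1+\frac Cq\Big)^qE^q\le e^CE^q.
\end{equation}

Fix $l\in\{1,\dots,2n\}$. For $x\in B_2$ and $y\in\R^{2n+1}$ define $\theta=\theta(x,y)\in\R^{2n+1}$ by
$$e_l+\e\theta=\big(y',\,y_{2n+1}+\omega(y',x')\big).$$
By \eqref{Y}, at the point $x$ we have
$$Y_y=X_l+\e\,\theta\cdot D.$$
For fixed $x$, the map $y\mapsto\theta$ is an affine bijection with $dy=\e^{2n+1}d\theta$. We apply Lemma \ref{limit} in $Q_{s'}$ with $Y=Y_y$ and
$$\zeta=\eta\,(1-|\theta|)_+.$$
Where $|\theta|\le1$ we have $|y|\le6$, $|\nz\theta|\le C/\e$ and $|Y_yu|\le H$. Hence the right hand side of \eqref{lim} is at most $Cm^2\e^{-2}\iint_{Q_{s'}}H^q\,\mathbf 1_{\{|\theta|\le1\}}$. Integrate \eqref{lim} in $y$, use Fubini's theorem, and change variables from $y$ to $\theta$. The factor $\e^{2n+1}$ cancels, and by \eqref{H} the right hand side becomes at most $Cm^2\e^{-2}E^q$.

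To bound the left hand side from below, fix $(x,t)$. The set
$$\{\theta:\ |\theta|\le\tfrac12,\ \ (X_lu)(\theta\cdot Du)\ge0\}$$
contains a half ball of radius $\frac12$, hence a ball $B$ of radius $\frac14$. For $\theta\in B$ we have $\zeta\ge\eta/2$ and $|Y_yu|\ge|X_lu|$. Moreover, expanding the square about the center of $B$,
$$\int_B|Y_yv|^2\,d\theta=\int_B|X_lv+\e\,\theta\cdot Dv|^2\,d\theta\ge c\,\e^2|Dv|^2.$$
We conclude that
$$\sup_t\int|X_lu|^m\eta^2+\e^2\iint|X_lu|^{m-2}|Dv|^2\eta^2\le Cm^2\e^{-2}E^q.$$
Now sum over $l$. Since $Dv=0$ a.e.\ on $\{G=1\}$ and $E^q\ge|Q_1|$, we get
$$\sup_t\int G^m\eta^2+\iint G^{m-2}|Dv|^2\eta^2\le Cm^2\e^{-4}E^q.$$
Finally, $G^{q/2}=v^{q/p}$, so the chain rule gives $|DG^{q/2}|^2=(q/p)^2G^{m-2}|Dv|^2$. Together with $|D\eta|\le C/\e$, this proves the proposition.
\end{proof}

\section{The bound on the horizontal gradient}\label{moser}

Proposition \ref{cacc} controls the full gradient $D$, which on $B_2$ is comparable to the Euclidean gradient. We can therefore use the Euclidean Sobolev inequality in dimension $\nu=2n+1\ge3$: for $f$ compactly supported in $B_2$,
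$$\|f\|_{L^{2\nu/(\nu-2)}}\le C\|Df\|_{L^2}.$$

\begin{thrm}\label{sup}
Under the assumptions of Section \ref{prelim}, $\displaystyle\sup_{Q_1}G^2\le C\iint_{Q_2}G^p$.
\end{thrm}

\begin{proof}
Set
$$\kappa=1+\frac2\nu,\qquad m_i=2\kappa^i,\qquad q_i=m_i+p-2,\qquad r_i=1+2^{-i},\qquad I_i=\iint_{Q_{r_i}}G^{q_i}.$$
Then $I_0=\iint_{Q_2}G^p<\infty$ and $q_{i+1}=q_i+2m_i/\nu$. Suppose that $I_i<\infty$, and apply Proposition \ref{cacc} with $m=m_i$, $R=r_i$ and $s=r_{i+1}$. The H\"older and Sobolev inequalities on each time slice give
$$I_{i+1}\le C\Big(\sup_t\int G^{m_i}\eta^2\Big)^{\frac2\nu}\iint\big|D(G^{q_i/2}\eta)\big|^2\le\big(C^{\,i+1}I_i\big)^\kappa.$$
By induction all $I_i$ are finite. Since $\sum_j(j+1)\kappa^{-j}<\infty$, we have $I_i^{1/\kappa^i}\le CI_0$. In particular $\|G\|_{L^{q_i}(Q_1)}^{q_i/\kappa^i}\le CI_0$, and it remains to note that $q_i/\kappa^i\to2$.
\end{proof}

\begin{proof}[Proof of \eqref{estimate}]
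We return to the original solution and choose $k$ in \eqref{scaling} with $\mu k^{p-2}=1$. Theorem \ref{sup}, applied to $\hat u$, gives
$$\sup_{Q_{\mu,r}}|\nz u|^2\le Ck^2\Big(1+\frac{k^{-p}}{\mu r^{N+2}}\iint_{Q_{\mu,2r}}|\nz u|^p\Big)=C\Big(k^2+\frac1{r^{N+2}}\iint_{Q_{\mu,2r}}|\nz u|^p\Big).$$
If $p>2$, then $k=\mu^{\frac1{2-p}}=\mu^{\frac12}\mu^{\frac p{2(2-p)}}$, and this is \eqref{estimate}.

If $p=2$ and $\mu=1$, every $k$ is allowed and we let $k\to0$. The case $\mu>1$ follows, because $Q_{\mu,r}$ is a union of cylinders $Q_{1,r}(x_0,t)$ with $Q_{1,2r}(x_0,t)\subset Q_{\mu,2r}$. For $\mu<1$ we argue as for $\mu=1$, with the constants $\mu\lambda,\mu\Lambda,\mu L$.
\end{proof}

Every point of $Q$ lies in a cylinder $Q_{1,r}$ with $Q_{1,2r}\Subset Q$. Hence $\nz u\in L^\infty_\loc(Q)$.

\section{Higher integrability of $Zu$ and $\p_tu$}\label{higher}

Let $Q_{1,2r}\Subset Q$ and rescale by \eqref{scaling} with $k=\mu=1$. By the previous section, $G$ is bounded in $Q_2$. So Lemma \ref{vertical} applies with $s=1$, $R=2$ and any $q\ge p$. Taking $Y=Z$, we get $Zu\in L^q(Q_1)$. Taking
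$$Y=-\p_t,\qquad F=-A(x,\nz u),\qquad b=1+\Lambda\sup_{Q_2}|\nz u|^{p-2},$$
we get $\p_tu\in L^q(Q_1)$. This completes the proof of Theorem \ref{main}. \qed

\section{Concluding remarks}

\begin{enumerate}
\item Translations in time are used only for the integrability of $\p_tu$. The other assertions of Theorem \ref{main} therefore hold, with the same proof, for maps $A(x,t,\xi)$ that are measurable in $t$ and satisfy \eqref{structure} uniformly in $t$.
\item The restriction $p\le4$ enters only in \eqref{p4}, where the exponent $4-p$ must be non-negative. Our argument does not settle the Lipschitz regularity for $p>4$, which is posed as an open problem in \cite{CCZ}.
\end{enumerate}

\end{document}
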